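\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\q}{\mathbf{q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}

\begin{document}
\begin{center}
{\large \bf Mutual Interlacing and Eulerian Polynomials\\
of Claw-free Coxeter Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We study the zeros of the Eulerian polynomial of an arbitrary Coxeter group, finite or infinite, whose elements are weighted by length. For right-angled groups this is, after a change of variable, the independence polynomial of the Coxeter diagram. We extend the Chudnovsky--Seymour theorem on claw-free graphs from right-angled groups to Coxeter groups with arbitrary labels.

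Suppose that no edge with a finite label lies in a triangle of the diagram. We prove that the Eulerian polynomials of all standard parabolic subgroups are real-rooted for all small weights if and only if the diagram is claw-free. The condition on triangles cannot be omitted. If moreover there is no subdiagram of type $B_3$ or $H_3$ and no cycle of finite labels, then we obtain real-rootedness at every weight for which the Eulerian polynomial converges. This result contains both the Chudnovsky--Seymour theorem and the real-rootedness of the classical Eulerian polynomials.

\medskip
\noindent\emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 20F55, 05C31.

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function; see \cite{BB} for background. For $w\in W$, put
$$\Des w=\{s\in S:\ell(ws)<\ell(w)\},\qquad \des w=|\Des w|.$$
When $W$ is finite, its Eulerian polynomial is $\sum_{w\in W}x^{\des w}$. Brenti \cite{Brenti} conjectured that this polynomial has only real zeros. Savage and Visontai \cite{SV} settled the last case, that of type $D$. Yang and Zhang \cite{YZ} developed their method in terms of mutual interlacing. They proved Brenti's $q$-analogue in type $D$ and completed the proof of the conjecture of Dilks, Petersen and Stembridge \cite{DPS} on affine Eulerian polynomials.

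The method of these papers goes back to a theorem about graphs. A graph is \emph{claw-free} if no vertex has three pairwise nonadjacent neighbors.

\begin{thm}[\cite{CS}]\label{thm:CS}
Let $\Gamma$ be a claw-free graph with nonnegative vertex weights $c_v$. Then the polynomial $\sum_J y^{|J|}\prod_{v\in J}c_v$, summed over the independent sets $J$ of $\Gamma$, has only real zeros.
\end{thm}

Chudnovsky and Seymour stated the theorem for $c_v=1$. The weighted form follows by replacing vertices with cliques and passing to a limit, see \cite{Engstrom,LR}.

The purpose of this paper is to show that Theorem \ref{thm:CS} is itself a statement about Eulerian polynomials, and to extend it as such. For this we must allow infinite groups. Let $m(s,t)$ be the order of $st$. A \emph{weight} is a family $\q=(q_s)_{s\in S}$ of positive numbers with $q_s=q_t$ whenever $m(s,t)$ is odd. For a reduced expression $w=s_1\cdots s_k$, the product $q_w=q_{s_1}\cdots q_{s_k}$ depends only on $w$. We call $\q$ \emph{convergent} if $W(\q)=\sum_{w\in W}q_w$ is finite. Every sufficiently small weight is convergent. For a convergent weight, the \emph{Eulerian polynomial} of $W$ is
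$$W(x;\q)=\sum_{w\in W}q_w\,x^{\des w}.$$
These generating functions were studied by Reiner \cite{Reiner}. In types $A$ and $B$, their real-rootedness follows from the work of Savage and Visontai \cite{SV}.

The \emph{diagram} of $(W,S)$ is the graph on $S$ in which $s$ and $t$ are joined by an edge labeled $m(s,t)$ if $m(s,t)\ge3$. An edge is \emph{finite} if its label is finite. The group is right-angled if there are no finite edges. In that case $W(x;\q)/W(\q)$ is the polynomial of Theorem \ref{thm:CS} for the diagram, with $c_s=q_s/(1+q_s)$ and $y=x-1$; see Lemma \ref{lem:formula}. We shall work under the following condition:
\begin{center}
(T)\quad no finite edge lies in a triangle of the diagram.
\end{center}
It holds for all right-angled groups, for all finite groups, and for all irreducible affine groups other than $\widetilde A_2$. Our first result says that the claw is then the only obstruction to real-rootedness for small weights, whatever the labels are.

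\begin{thm}\label{thm:small}
Let $(W,S)$ be a Coxeter system satisfying \textup{(T)}.
\begin{itemize}
\item[(1)] If the diagram is claw-free, then $W(x;\q)$ has only real zeros for every convergent weight with $q_s\le 1/9$ for all $s$.
\item[(2)] If the diagram is not claw-free, then the Eulerian polynomial of some standard parabolic subgroup has nonreal zeros for all sufficiently small constant weights.
\end{itemize}
\end{thm}

The hypotheses of (1) pass to standard parabolic subgroups, so the two parts give a characterization. Our second result removes the bound on the weights for a large class of groups.

\begin{thm}\label{thm:main}
Let $(W,S)$ be a Coxeter system satisfying \textup{(T)} whose diagram is claw-free. Suppose that the finite edges form no cycle, and that $W$ has no standard parabolic subgroup of type $B_3$ or $H_3$. Then $W(x;\q)$ has only real zeros for every convergent weight $\q$.
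\end{thm}

Equivalently, if $w$ is chosen with probability $q_w/W(\q)$, then $\des w$ is distributed as a sum of independent Bernoulli variables. In particular, the coefficients of $W(x;\q)$ are log-concave. For right-angled groups, Theorem \ref{thm:main} is Theorem \ref{thm:CS}, which we use in the proof. For type $A$, it is the real-rootedness of the Eulerian polynomials weighted by inversions. It also applies to hyperbolic reflection groups, such as the linear diagrams with labels $(3,7)$, $(3,3,6)$ and $(4,4,4)$.

Theorem \ref{thm:main} does not follow by simply placing the two known arguments side by side. Independence polynomials interlace in the variable $x-1$, whereas the Savage--Visontai recurrence preserves interlacing in the variable $x$. We therefore introduce a multivariate Eulerian polynomial in which some variables are centered at $0$ and the others at $1$. We prove that it is same-phase stable in the sense of Leake and Ryder \cite{LR}, and then use convergence to move all the centers to $0$. Along a single path of finite edges, our argument is close to the work of Br\"and\'en and Saud Maia Leite \cite{BS} on chain polynomials of totally nonnegative matrices. The probabilistic view of descents is that of Borodin, Diaconis and Fulman \cite{BDF}.

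We have not been able to remove the two additional hypotheses of Theorem \ref{thm:main}; see Conjecture \ref{conj:all}. Our theorems also say nothing about branched diagrams at the weight $\q=1$, where the results of \cite{SV} show that a claw need not destroy real-rootedness.

Section \ref{sec:tools} contains the tools on interlacing and the lemma on moving centers. In Section \ref{sec:small} we prove Theorem \ref{thm:small} and show that (T) is needed. Section \ref{sec:main} is devoted to Theorem \ref{thm:main}.

\section{Interlacing and same-phase stability}\label{sec:tools}

In this section we recall two known facts about interlacing, in a form suited to evaluation at one complex point. We then prove the lemma that allows a change of center.

Two real polynomials are \emph{compatible} if each of their nonnegative linear combinations is real-rooted or zero. Let $f$ and $g$ be real-rooted polynomials with zeros $v_1\ge v_2\ge\cdots$ and $u_1\ge u_2\ge\cdots$, respectively. We write $f\preceq g$ if $\deg g-\deg f\in\{0,1\}$ and $u_1\ge v_1\ge u_2\ge v_2\ge\cdots$.

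\begin{thm}[{\cite[Lemma 3.4]{Wagner}}]\label{thm:wagner}
Let $f$ and $g$ be nonzero polynomials in $z$ with nonnegative coefficients. Then $f\preceq g$ if and only if both pairs $f,g$ and $zf,g$ are compatible.
\end{thm}

Given a complex number $z$ with $\theta=\arg z\in(0,\pi)$, let
$$\Sigma_z=\{\alpha+\beta z:\alpha,\beta\ge0\}$$
be the closed sector of arguments between $0$ and $\theta$. If $\zeta$ is a nonzero element of $\Sigma_z$, then so is $z/\zeta$. For $u\le0$, the argument of $z-u$ increases with $u$ and lies in $(0,\theta]$. Hence, for nonzero polynomials with nonnegative coefficients,
\begin{equation}\label{eq:sector}
f\preceq g\quad\Longrightarrow\quad g(z)/f(z)\in\Sigma_z .
\end{equation}

We call a sequence $(g_1,\ldots,g_m)$ of nonzero complex numbers \emph{$\theta$-monotone} if its arguments $a_i$ can be chosen with
$$a_1\ge a_2\ge\cdots\ge a_m\ge a_1-\theta .$$
This is the pointwise form of mutual interlacing. Part (1) of the next lemma is the pointwise form of a theorem of Savage and Visontai \cite{SV}, and part (2) is that of a lemma of Haglund, Ono and Wagner \cite{HOW}; see also \cite{Fisk,YZ}.

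\begin{lem}\label{lem:SV}
Let $(g_1,\ldots,g_m)$ be $\theta$-monotone, where $\theta=\arg z\in(0,\pi)$.
\begin{itemize}
\item[(1)] For $c>0$, the numbers $h_k=\sum_{i\le k}g_i+cz\sum_{i>k}g_i$, $0\le k\le m$, form a $\theta$-monotone sequence.
\item[(2)] If $0\le b_1\le\cdots\le b_m$ and $b_m>0$, then $\sum_i g_i$ and $\sum_i b_ig_i$ are nonzero, and $\sum_i g_i/\sum_i b_ig_i\in\Sigma_z$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), take all arguments in the interval $[a_m,a_m+2\theta]$, whose length is less than $2\pi$. For $1\le k\le m$, each term of
$$S_k=\sum_{i<k}g_i+cz\sum_{i>k}g_i$$
has its argument in $[a_k,a_k+\theta]$. The numbers $g_k$ and $czg_k$ lie on the two boundary rays of this convex sector. Therefore $h_k=S_k+g_k$ and $h_{k-1}=S_k+czg_k$ are nonzero, and $\arg h_k\le\arg h_{k-1}$. Since $h_0=czh_m$, the total decrease is $\theta$.

In (2), both sums are nonzero and have arguments in $[a_m,a_1]$. The assertion follows from
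$$\operatorname{Im}\Big(\sum_i g_i\cdot\overline{\sum_j b_jg_j}\Big)=\sum_{i<j}(b_j-b_i)\operatorname{Im}(g_i\overline{g_j})\ge0 .\qedhere$$
\end{proof}

Following \cite{LR}, a polynomial $G(z_1,\ldots,z_n)$ with nonnegative coefficients is \emph{same-phase stable} if $G(c_1z,\ldots,c_nz)$ is real-rooted for all $c_1,\ldots,c_n>0$. By continuity, it is then real-rooted or zero for all $c_1,\ldots,c_n\ge0$. The definition concerns lines through the origin. To pass to other lines, we use a theorem of Rellich.

\begin{thm}[\cite{Rellich}, see also \cite{AKLM}]\label{thm:rellich}
Let $P_t(\lambda)$ be a monic polynomial of degree $d$ whose coefficients are real analytic functions of $t$ on an open interval. If $P_t$ is real-rooted for every $t$, then $P_t(\lambda)=\prod_{j=1}^d(\lambda-\lambda_j(t))$ for some real analytic functions $\lambda_j$.
\end{thm}

The next lemma is an analogue of G\aa rding's theorem \cite{Garding} that a direction of hyperbolicity can be moved inside its cone. Write $\mathbf 1=(1,\ldots,1)$.

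\begin{lem}\label{lem:center}
Let $G$ be same-phase stable, and let $\mathbf b\in\mathbb R_{\ge0}^n$. If $G(-s\mathbf b)\ne0$ for all $0\le s\le1$, then $G(x\mathbf 1-\mathbf b)$ has only real zeros.
\end{lem}

\begin{proof}
Let $d$ be the total degree of $G$, and for $t\ge0$ put
$$P_t(\lambda)=\frac{\lambda^d}{G(\mathbf 0)}\,G\Big(-\frac{\mathbf b+t\mathbf 1}{\lambda}\Big).$$
This is a monic real-rooted polynomial of degree $d$ whose coefficients are polynomials in $t$. Let $\lambda_1(t),\ldots,\lambda_d(t)$ be its zeros on $(0,\infty)$, chosen as in Theorem \ref{thm:rellich}.

By hypothesis, all zeros of $P_0$ are less than $1$. Thus $\lambda_j(t)<1$ for small $t$. As $t\to\infty$, the polynomial $t^{-d}P_t(t\lambda)$ tends to $\lambda^dG(-\mathbf 1/\lambda)/G(\mathbf 0)$. All $d$ zeros of this limit are positive, because $G(z\mathbf 1)$ is real-rooted of degree $d$ with nonnegative coefficients and nonzero constant term. Thus $\lambda_j(t)>1$ for large $t$.

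Each of the analytic functions $1-\lambda_j(t)$ therefore vanishes somewhere on $(0,\infty)$. Their product is $G(-t\mathbf 1-\mathbf b)/G(\mathbf 0)$, a polynomial of degree $d$ in $t$. So this polynomial has $d$ real zeros, counted with multiplicity.
\end{proof}

\section{The Eulerian polynomials for small weights}\label{sec:small}

The goal of this section is to prove Theorem \ref{thm:small}. We shall show that, for small weights, the Eulerian polynomial is exactly the independence polynomial of a larger claw-free graph.

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. We call $J$ \emph{spherical} if $W_J$ is finite, and then denote its longest element by $w_J$. Put
$$p_J=\begin{cases} q_{w_J}/W_J(\q), & \text{if $J$ is spherical},\\ 0, & \text{otherwise}.\end{cases}$$
The number $p_J$ is multiplicative over the connected components of $J$ in the diagram. The following formulas are well known, see \cite{BB,Reiner}.

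\begin{lem}\label{lem:formula}
For a convergent weight $\q$, we have
\begin{equation}\label{eq:multi}
\frac1{W(\q)}\sum_{w\in W}q_w\prod_{s\in\Des w}(1+y_s)=\sum_{J\subseteq S}p_J\prod_{s\in J}y_s .
\end{equation}
In particular, $W(x;\q)/W(\q)=\sum_J p_J(x-1)^{|J|}$ and $1/W(\q)=\sum_J(-1)^{|J|}p_J$.
\end{lem}

\begin{proof}
The inclusion $J\subseteq\Des w$ holds if and only if $J$ is spherical and $w$ is the longest element of the coset $wW_J$. These elements have total weight $p_JW(\q)$.
\end{proof}

We need two inequalities for paths in the diagram.

\begin{lem}\label{lem:ratio}
Let $J=\{s_1,\ldots,s_k\}$, with $k\ge2$, induce a path in the diagram, in this order. Put $J'=J\setminus\{s_1\}$, $J''=J\setminus\{s_k\}$ and $J^\circ=J'\cap J''$.
\begin{itemize}
\item[(1)] If $W_J(\q)$ is finite, then $W_J(\q)W_{J^\circ}(\q)>W_{J'}(\q)W_{J''}(\q)$.
\item[(2)] If $J$ is spherical and $q_s\le q\le1$ for all $s\in J$, then $p_Jp_{J^\circ}\le q\,p_{J'}p_{J''}$.
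\end{itemize}
\end{lem}

\begin{proof}
The quotient $W_J(\q)/W_{J''}(\q)$ is the total weight of the elements $w\in W_J$ with $\Des w\subseteq\{s_k\}$. The quotient $W_{J'}(\q)/W_{J^\circ}(\q)$ is the total weight of those which lie in $W_{J'}$. The element $s_1s_2\cdots s_k$ is counted only by the first quotient. This proves (1).

For (2), give each reflection the weight of a generator conjugate to it. Then $q_{w_J}$ is the product of the weights of the reflections of $W_J$. Hence $q_{w_J}q_{w_{J^\circ}}/(q_{w_{J'}}q_{w_{J''}})$ is the product of the weights of the reflections of $W_J$ lying in neither $W_{J'}$ nor $W_{J''}$. One such reflection is $s_1\cdots s_{k-1}s_ks_{k-1}\cdots s_1$, so this product is at most $q$. Now apply (1).
\end{proof}

The next lemma describes the finite edges.

\begin{lem}\label{lem:structure}
Let $\Gamma$ be a claw-free graph, and let $uv$ be an edge lying in no triangle. Then the neighbors of $v$ other than $u$ form a clique. If a second edge at $v$ lies in no triangle, then $v$ has degree two.
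\end{lem}

\begin{proof}
No other neighbor of $v$ is adjacent to $u$. Two nonadjacent ones would therefore form a claw together with $u$. If $vu'$ is a second edge in no triangle, then this clique is $\{u'\}$.
\end{proof}

Thus, if the diagram is claw-free and satisfies (T), the graph on $S$ formed by the finite edges is a disjoint union of paths and cycles. Here a single vertex counts as a path.

\medskip
\noindent\textit{Proof of Theorem \ref{thm:small}.}
We begin with (1). Orient each of these paths and cycles, and write $s+1$ for the successor of $s$. An \emph{arc} is a set $[s,s+n-1]$ of $n\ge1$ consecutive vertices which is not a whole cycle. Let $r_s$ be the largest size of a spherical arc ending at $s$.

We claim that there are positive numbers $\lambda_s(k)$, for $0\le k<r_s$, such that every arc satisfies
\begin{equation}\label{eq:rods}
p_{[s,s+n-1]}=\sum_{k_0<k_1<\cdots<k_{n-1}}\ \prod_{i=0}^{n-1}\lambda_{s+i}(k_i).
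\end{equation}
If the arc is not spherical, then $r_{s+n-1}<n$ and both sides vanish. So only spherical arcs matter.

Choose a number $E_J\in[1,3/2]$ for each spherical arc $J$. Put $m_J=p_J/E_J$ and $m_\emptyset=1$, and define
$$\lambda_s(k)=\frac{m_{[s-k,s]}}{m_{[s-k,s-1]}}\qquad(0\le k<r_s),$$
where the denominator is $m_\emptyset$ when $k=0$. By Lemma \ref{lem:ratio}(2), for $k+1<r_s$ we have
$$\frac{\lambda_s(k+1)}{\lambda_s(k)}=\frac{m_{[s-k-1,s]}\,m_{[s-k,s-1]}}{m_{[s-k-1,s-1]}\,m_{[s-k,s]}}\le\frac19\Big(\frac32\Big)^2=\frac14 .$$
For $J=[s,s+n-1]$, write the right side of \eqref{eq:rods} as $m_JE'_J$. The term with $k_i=i$ for all $i$ equals $m_J$. A general term is at most $m_J4^{-\sum(k_i-i)}$, and the numbers $k_i-i$ form a partition. Therefore
$$1\le E'_J\le\prod_{l\ge1}(1-4^{-l})^{-1}\le\Big(1-\sum_{l\ge1}4^{-l}\Big)^{-1}=\frac32 .$$
So $(E_J)\mapsto(E'_J)$ is a continuous map of a cube into itself. By Brouwer's theorem it has a fixed point, and at this point \eqref{eq:rods} holds.

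Now form a graph $\Gamma^*$ with vertices $(s,k)$, where $0\le k<r_s$, and give $(s,k)$ the weight $\lambda_s(k)$. Its edges are as follows.
\begin{itemize}
\item For each $s$, the set $K_s$ of all vertices $(s,k)$ is a clique.
\item If $m(s,t)=\infty$, then every vertex of $K_s$ is adjacent to every vertex of $K_t$.
\item The vertices $(s,k)$ and $(s+1,k')$ are adjacent if and only if $k'\le k$.
\end{itemize}
Consider the independent sets of $\Gamma^*$ that meet exactly the cliques $K_s$ with $s\in J$. If $J$ contains an edge labeled $\infty$ or a cycle of finite edges, then there are none, and $p_J=0$. Otherwise the components of $J$ are arcs, and these independent sets have total weight $p_J$ by \eqref{eq:rods}. So the independence polynomial of $\Gamma^*$ is $\sum_Jp_Jy^{|J|}$.

By Theorem \ref{thm:CS} and Lemma \ref{lem:formula}, it remains to show that $\Gamma^*$ is claw-free. Suppose that $(s,k)$ has three pairwise nonadjacent neighbors. They lie in three different cliques. If none of these is $K_s$, then two of them are indexed by adjacent neighbors $t,t'$ of $s$, since the diagram is claw-free. By (T) we have $m(t,t')=\infty$, a contradiction.

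Hence one of the three neighbors is some $(s,l)$. The other two are adjacent to $(s,k)$ but not to $(s,l)$. They must be $(s-1,k')$ and $(s+1,k'')$ with $k\le k'<l$ and $l<k''\le k$. This is impossible, and (1) follows.

For (2), let $T\subseteq S$ induce a claw, and let all weights equal $q$. As $q\to0$, we have $p_J\sim q^{\ell(w_J)}$ for spherical $J$. Moreover $\ell(w_J)\ge|J|$, with equality exactly when $J$ is independent. By Lemma \ref{lem:formula},
$$\lim_{q\to0}\frac{W_T(y/q;\q)}{W_T(\q)}=(1+y)^3+y .$$
This cubic has positive derivative on the real line, so it has two nonreal zeros. Hurwitz's theorem on limits of analytic functions completes the proof.
\qed

\begin{rem}\label{rem:triangle}
\textup{Condition (T) cannot be omitted from Theorem \ref{thm:small}(1) or from Theorem \ref{thm:main}. Let $W$ be the free product of the Coxeter groups of types $A_2\times A_2$ and $A_1\times A_1$. Its diagram has no independent set of size three, so it is claw-free. Its only finite edges are two disjoint edges labeled $3$. For a constant weight $q$,
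$$\frac{W(x;\q)}{W(\q)}=\Big(\frac{1+(2q+2q^2)x+q^3x^2}{1+2q+2q^2+q^3}\Big)^2+\Big(\frac{1+qx}{1+q}\Big)^2-1 .$$
Substitute $x=y/q^2$, multiply by $q^2$ and let $q\to0$. The limit is $y^2((y+2)^2+1)$. So $W(x;\q)$ has nonreal zeros for all small $q$.}
\end{rem}

\section{The Eulerian polynomials for all convergent weights}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. We first identify the descents along a path of finite edges with the ascents of a sequence of independent random variables. We then show that such sequences can be inserted into a claw-free graph without losing same-phase stability.

In types $A$ and $B$, the independent variables come from the inversion sequences of Savage and Visontai. The following proposition supplies a substitute for infinite groups. Its proof is a form of Neville elimination \cite{GP}.

\begin{prop}\label{prop:path}
Suppose that the diagram of $(W,S)$ is a path with vertices $1,\ldots,n$ and has no subdiagram of type $B_3$ or $H_3$. Let $\q$ be convergent. Then there are independent random variables $U_0,\ldots,U_n$, each with finitely many values, such that
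$$p_J=\Prob(U_{i-1}<U_i\text{ for all }i\in J)\qquad\text{for every }J\subseteq S.$$
\end{prop}

\begin{proof}
Let $A=(A_{a,b})_{0\le a,b\le n+1}$ be the upper unitriangular matrix with $A_{a,b}=p_{[a+1,b-1]}$ for $a<b$. In particular $A_{a,a+1}=1$. Expanding $A^{-1}$ as an alternating sum over chains and using Lemma \ref{lem:formula}, we find
\begin{equation}\label{eq:inverse}
(A^{-1})_{a,b}=\frac{(-1)^{b-a}}{W_{[a+1,b-1]}(\q)}\qquad(a<b).
\end{equation}
Let $r_0=0$, and for $j\ge1$ let $r_j$ be the largest size of a spherical interval ending at $j$. Then $r_j\le r_{j-1}+1$. By induction on $j$, we shall construct positive numbers $\lambda_j(k)$, for $0\le k\le r_j$, such that
\begin{equation}\label{eq:neville}
A_{a,j+1}=\sum_{k_a<k_{a+1}<\cdots<k_j}\ \prod_{l=a}^j\lambda_l(k_l)\qquad(0\le a\le j).
\end{equation}
The case $a=j$ says that $\lambda_j$ is a probability distribution, and we let $U_j$ have this distribution. Then \eqref{eq:neville} is the assertion for intervals. The general case follows, since different components of $J$ involve different variables.

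Suppose that $\lambda_0,\ldots,\lambda_{j-1}$ have been constructed. For $a<j-r_j$, both sides of \eqref{eq:neville} vanish. For $j-r_j\le a\le j$, the equation is linear in the unknowns $\lambda_j(k)$ with $k\ge j-a$. The coefficient of $\lambda_j(j-a)$ in it is $\prod_{l=a}^{j-1}\lambda_l(l-a)>0$. So the system has a unique real solution, and we must show that this solution is positive.

Fix $k$ with $0\le k\le r_j$. Let $a_0\ge0$ be minimal such that $A_{a,a+k+1}>0$ for all $a_0\le a\le j-k$, and put
$$D=\det\big(A_{a,b+k+1}\big)_{a_0\le a,b\le j-k}.$$
By \eqref{eq:neville}, the entries of $A$ with indices at most $j+1$ are sums over paths. At each time $t=0,1,\ldots,n$, a path either stays where it is, or moves from $l$ to $l+1$ with weight $\lambda_l(t)$; the move is allowed when $t\le r_l$. By the Lindstr\"om--Gessel--Viennot lemma, $D$ is the total weight of the families of nonintersecting paths from $a$ to $a+k+1$, for $a_0\le a\le j-k$.

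In such a family, each path makes its $i$th move no later than the path below it does. The choice of $a_0$ gives $r_{a_0+k}\le k$. Indeed, this is clear if $a_0=0$, and otherwise $A_{a_0-1,a_0+k}=0$ gives $r_{a_0+k-1}<k$. Hence the lowest path moves at the times $0,1,\ldots,k$, and then so do all the others. Therefore
$$D=\prod_{a=a_0}^{j-k}\ \prod_{i=0}^k\lambda_{a+i}(i).$$
Every factor except $\lambda_j(k)$ is known to be positive. It suffices to prove that $D>0$.

If $k=0$, then $a_0=0$, and \eqref{eq:inverse} gives $D=1/W_{[1,j]}(\q)>0$.

If $k=1$, then again $a_0=0$. For $j=1$ we have $D=p_{\{1\}}>0$. For $j\ge2$, Jacobi's formula for complementary minors and \eqref{eq:inverse} give
$$D=\frac1{W_{[1,j-1]}(\q)\,W_{[2,j]}(\q)}-\frac1{W_{[1,j]}(\q)\,W_{[2,j-1]}(\q)}.$$
This is positive by Lemma \ref{lem:ratio}(1).

Finally, let $k\ge2$. If $A_{a,a+k+2}=0$, then all entries of $A$ weakly above and to the right of this entry vanish. So $D$ is a product of determinants of diagonal blocks, within each of which all entries $A_{a,a+k+2}$ are positive. A block of size one is positive by the choice of $a_0$.

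In a block of size $m\ge2$, the vertices involved form an interval in which any $k+1\ge3$ consecutive vertices are spherical. A spherical path with at least three vertices that contains neither $B_3$ nor $H_3$ is of type $A$. So all edges of the interval are labeled $3$, and all its vertices have the same weight $q$. The determinant of the block is then $\det(e_{k+1+b-a})_{1\le a,b\le m}$, where $e_i=q^{\binom i2}/[i]_q!$ for $i\ge0$ and $e_i=0$ for $i<0$. By the dual Jacobi--Trudi identity and the $q$-hook length formula \cite[Corollaries 7.16.2 and 7.21.3]{Stanley}, this determinant is a power of $q$ divided by $\prod_h[h]_q$, where $h$ runs over the hook lengths of a $(k+1)\times m$ rectangle. It is therefore positive for every $q>0$. This completes the proof.
\end{proof}

We turn to the insertion of such paths into a graph. A \emph{marked graph} is a finite simple graph $\Gamma$ with a family of vertex-disjoint paths, called \emph{strips}. We require that each strip has at least two vertices, and that no edge of a strip lies in a triangle. The edges outside the strips are called \emph{hard}.

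Each strip $v_1v_2\cdots v_n$ carries real random variables $U_0,\ldots,U_n$ with finitely many values. All these variables, over all strips, are independent. Let $\varepsilon_{v_i}$ be $1$ if $U_{i-1}<U_i$ and $0$ otherwise, and assume that $\Prob(\varepsilon_{v_i}=1)>0$. For a vertex $v$ outside the strips, put $\varepsilon_v=1$. Let $I$ be the set of interior vertices of the strips, and let $O$ be the set of all other vertices. Define
$$G_\Gamma(\mathbf z)=\sum_{J}\E\Big[\prod_{v\in J}\varepsilon_vz_v\prod_{v\in I}z_v^{\varepsilon_v}\Big],$$
where $J$ runs over the subsets of $O$ that contain no hard edge.

To study $G_\Gamma$, we use $2\times2$ matrices. Fix $z$ with $\theta=\arg z\in(0,\pi)$. We call a complex matrix $M=(M_{ij})_{i,j\in\{0,1\}}$ \emph{sectorial} if, for every $\zeta\in\Sigma_z$, the numbers $M_{00}+\zeta M_{01}$ and $M_{10}+\zeta M_{11}$ are nonzero and
$$\frac{M_{00}+\zeta M_{01}}{M_{10}+\zeta M_{11}}\in\Sigma_z .$$

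\begin{lem}\label{lem:strip}
For a strip $v_1\cdots v_n$ and positive numbers $c_2,\ldots,c_{n-1}$, let
$$F_{ij}=\E\Big[\varepsilon_{v_1}^{\,i}\,\varepsilon_{v_n}^{\,j}\prod_{k=2}^{n-1}(c_kz)^{\varepsilon_{v_k}}\Big],$$
with the convention $0^0=1$. Then $F$ and its transpose are sectorial.
\end{lem}

\begin{proof}
Fix $\zeta\in\Sigma_z$. For $1\le k\le n-1$ and a value $u$ of $U_k$, put
$$g_k(u)=\E\Big[(1+\zeta\varepsilon_{v_n})\prod_{l=k+1}^{n-1}(c_lz)^{\varepsilon_{v_l}}\ \Big|\ U_k=u\Big].$$
The numbers $g_{n-1}(u)=1+\zeta\,\Prob(u<U_n)$, listed by increasing $u$, form a $\theta$-monotone sequence. For $2\le k\le n-1$ we have
$$g_{k-1}(u)=\sum_{u'\le u}\Prob(U_k=u')\,g_k(u')+c_kz\sum_{u'>u}\Prob(U_k=u')\,g_k(u').$$
By Lemma \ref{lem:SV}(1), the sequence $(g_1(u))$ is $\theta$-monotone as well. Finally,
\begin{align*}
F_{00}+\zeta F_{01}&=\sum_u\Prob(U_1=u)\,g_1(u),\\
F_{10}+\zeta F_{11}&=\sum_u\Prob(U_0<u)\,\Prob(U_1=u)\,g_1(u).
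\end{align*}
Lemma \ref{lem:SV}(2) now shows that $F$ is sectorial. For the transpose, apply the same argument to the variables $-U_n,\ldots,-U_0$.
\end{proof}

\begin{prop}\label{prop:glue}
If $\Gamma$ is a claw-free marked graph, then $G_\Gamma$ is same-phase stable.
\end{prop}

\begin{proof}
We use induction on the number of strips. If there are none, this is Theorem \ref{thm:CS}. Otherwise choose a strip $v_1\cdots v_n$, and fix positive numbers $c_v$.

Let $\Gamma'$ be obtained by deleting the edges and the interior vertices of this strip. It is a marked graph with one strip fewer. It is claw-free, because deleting an edge that lies in no triangle creates no claw. By Lemma \ref{lem:structure}, the deleted vertices had no neighbors outside the strip, and the neighborhoods of $v_1$ and $v_n$ in $\Gamma'$ are cliques.

Let $R_{ij}(z)$ be the coefficient of $z_{v_1}^iz_{v_n}^j$ in $G_{\Gamma'}$, after the substitution $z_v=c_vz$ for all other vertices. These polynomials have nonnegative coefficients, and $R_{00}$, $R_{01}$, $R_{10}$ are nonzero. With $F$ as in Lemma \ref{lem:strip}, we have
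\begin{equation}\label{eq:trace}
G_\Gamma\big((c_vz)_v\big)=\sum_{i,j\in\{0,1\}}F_{ij}R_{ij}\,(c_{v_1}z)^i(c_{v_n}z)^j .
\end{equation}

We first show that $R=(R_{ij})$ is sectorial at every $z$ in the upper half-plane. Attach a new leaf to each of $v_1$ and $v_n$ in $\Gamma'$ by a hard edge. The resulting graph is still claw-free, so the induction hypothesis applies to it. Let the weights of $v_1$, $v_n$ and the two leaves vary. After rescaling and passing to limits, we see that
$$\sum_{i,j}R_{ij}(z)\,(\gamma'z)^i(\alpha'+\beta'z)^{1-i}\,(\gamma z)^j(\alpha+\beta z)^{1-j}$$
is real-rooted or zero for all $\alpha,\beta,\gamma,\alpha',\beta',\gamma'\ge0$.

Suppose that $(\alpha,\beta)\ne(0,0)$, and put $f_i=(\alpha+\beta z)R_{i0}+\gamma zR_{i1}$. The polynomial above is $(\alpha'+\beta'z)f_0+\gamma'zf_1$. Taking $\alpha'=0$ shows that $f_1$ and $f_0$ are compatible. Taking $\beta'=0$ shows that $zf_1$ and $f_0$ are compatible. By Theorem \ref{thm:wagner}, we get $f_1\preceq f_0$.

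Now fix $z$ with $\theta=\arg z\in(0,\pi)$. Every $\zeta\in\Sigma_z$ has the form $\gamma z/(\alpha+\beta z)$. So \eqref{eq:sector} shows that $R$ is sectorial. By symmetry, so is its transpose.

It remains to prove that \eqref{eq:trace} does not vanish at $z$. Write $c=c_{v_n}$, and put
$$\zeta_F=cz\,\frac{F_{01}}{F_{00}},\qquad \zeta_R=cz\,\frac{R_{11}}{R_{10}}=\lim_{t\to+\infty}cz\,\frac{R_{01}+tR_{11}}{R_{00}+tR_{10}} .$$
Both numbers lie in $\Sigma_z$, since the transposes of $F$ and $R$ are sectorial. Define $T_{ij}=F_{i0}R_{j0}+czF_{i1}R_{j1}$. Then
\begin{align*}
T_{00}&=F_{00}(R_{00}+\zeta_FR_{01}), & T_{01}&=F_{00}(R_{10}+\zeta_FR_{11}),\\
T_{01}&=R_{10}(F_{00}+\zeta_RF_{01}), & T_{11}&=R_{10}(F_{10}+\zeta_RF_{11}).
\end{align*}
Since $R$ and $F$ are sectorial, these numbers are nonzero, and $T_{00}/T_{01}$ and $T_{01}/T_{11}$ lie in $\Sigma_z$. Hence $T_{00}/(zT_{11})$ has an argument in $[-\theta,\theta]$, and is not a negative real number. The right side of \eqref{eq:trace} equals $T_{00}+c_{v_1}zT_{11}$, so it is nonzero. This completes the proof.
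\end{proof}

We can now prove the main result of this section.

\medskip
\noindent\textit{Proof of Theorem \ref{thm:main}.}
Let $\Gamma$ be the diagram. By Lemma \ref{lem:structure}, the finite edges form vertex-disjoint paths, which we take as the strips. The hard edges are those labeled $\infty$, and none of them meets $I$. In particular, the only possible hard edge between two vertices of one strip joins its two ends.

For each strip, let $W'$ be the Coxeter group whose diagram is the strip, without this possible hard edge. It is a quotient of a standard parabolic subgroup of $W$. A reduced word for $W'$ is also reduced for $W$, so $W'(\q)\le W(\q)<\infty$. Thus Proposition \ref{prop:path} provides random variables for the strip, and $\Gamma$ becomes a claw-free marked graph.

Let $S_0$ be the set of vertices outside the strips. If $J\subseteq S$ contains a hard edge, then $p_J=0$. Otherwise
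$$p_J=\E\Big[\prod_{s\in J}\varepsilon_s\Big]\prod_{s\in J\cap S_0}p_{\{s\}} .$$
In \eqref{eq:multi}, substitute $y_s=z_s$ for $s\in O$ and $y_s=z_s-1$ for $s\in I$. The left side becomes
$$H(\mathbf z)=\frac1{W(\q)}\sum_{w\in W}q_w\prod_{s\in O\cap\Des w}(1+z_s)\prod_{s\in I\cap\Des w}z_s .$$
On the right side, sum over $J\cap I$ and use $1+(z_s-1)\varepsilon_s=z_s^{\varepsilon_s}$. This shows that $H$ is obtained from $G_\Gamma$ by replacing $z_s$ with $p_{\{s\}}z_s$ for $s\in S_0$. By Proposition \ref{prop:glue}, the polynomial $H$ is same-phase stable.

Let $\mathbf b$ be the indicator vector of $O$. For $0\le t\le1$, every term in the sum defining $H(-t\mathbf b)$ is nonnegative, and the identity element contributes $1/W(\q)>0$. By Lemma \ref{lem:center}, the polynomial
$$H(x\mathbf 1-\mathbf b)=\frac{W(x;\q)}{W(\q)}$$
has only real zeros.
\qed

\medskip
The exclusion of $B_3$ and $H_3$ was used only to prove that $D>0$ for $k\ge2$ in Proposition \ref{prop:path}. We do not know whether these determinants are positive for every linear diagram and every convergent weight. Cycles of finite edges are covered only by Theorem \ref{thm:small}. We expect that neither restriction is necessary.

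\begin{conj}\label{conj:all}
If $(W,S)$ satisfies \textup{(T)} and its diagram is claw-free, then $W(x;\q)$ has only real zeros for every convergent weight $\q$.
\end{conj}

\end{document}
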